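\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\title[The Leake--Ryder inequalities for classical polynomials]{The Leake--Ryder inequalities for finite free convolutions with Hermite and Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leake and Ryder proved that the largest zero of a real-rooted polynomial is submodular under the finite free additive convolution. They conjectured an extension which contains the same statement for the sum of the $k$ largest zeros. We prove this statement for all degrees and all $k$ when one of the three polynomials involved is a Hermite polynomial, a second one is a classical orthogonal polynomial, and the third one is arbitrary. If the arbitrary polynomial is the common summand, the second one may be any convolution of classical polynomials and of polynomials with two distinct zeros. The main step shows that such convolutions decrease the electrostatic force across every gap between the zeros. The general conjecture remains open.
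\end{abstract}

\maketitle

\section{Introduction}

The finite free additive convolution of two polynomials is the expected characteristic polynomial of a sum of two randomly rotated matrices with given spectra. It goes back to Walsh \cite{W}. Bounds for its zeros are central in the work of Marcus, Spielman, and Srivastava on Ramanujan graphs \cite{MSS1,MSS2}, and it describes the addition of random matrices at zero temperature \cite{GM}. In this paper we study its effect on partial sums of zeros.

We first collect some standard facts. Fix $n\ge2$, and let $\mathcal P_n$ be the set of monic real-rooted polynomials of degree $n$. We denote the zeros of $p\in\mathcal P_n$ by $\lambda_1(p)\ge\dots\ge\lambda_n(p)$ and put
\[S_k(p):=\lambda_1(p)+\dots+\lambda_k(p).\]
Throughout, $1\le k\le n-1$. If $p,q\in\mathcal P_n$ have the zeros $a_i$ and $b_i$, then
\begin{equation}\label{def-conv}
(p\boxplus q)(x):=\frac1{n!}\sum_{\pi}\prod_{i=1}^n(x-a_i-b_{\pi(i)})
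=\frac1{n!}\sum_{j=0}^n p^{(n-j)}(0)\,q^{(j)}(x),
\end{equation}
where $\pi$ runs through all permutations. This operation is commutative and associative with neutral element $x^n$. The differential operator $q\mapsto p\boxplus q$ preserves real-rootedness in degree at most $n$; see \cite{W,MSS1,LR}. Moreover,
\begin{equation}\label{simple}
\text{if $q$ has simple zeros, then so has $p\boxplus q$.}
\end{equation}
Indeed, for $\delta>0$ all gaps of $q$ are at least $\delta$ if and only if $q(x)$ and $q(x-\delta)$ interlace. By the Hermite--Kakeya theorem \cite[Section 6.3]{RS}, this means that all their real linear combinations are real-rooted, and this property is preserved.

The Hermite polynomials $h_t:=e^{-t\partial_x^2/2}x^n$, $t\ge0$, play the role of the normal distributions. We have $h_t\boxplus r=e^{-t\partial_x^2/2}r$. For $t>0$ the zeros $x_i(t)$ of this polynomial are simple by \eqref{simple}, and implicit differentiation gives the well-known system
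\begin{equation}\label{ODE}
\frac{dx_i}{dt}=H_i(x):=\sum_{j\ne i}\frac1{x_i-x_j}\qquad(i=1,\dots,n).
\end{equation}
Summing over $i\le k$ we get
\begin{equation}\label{force}
\frac d{dt}S_k(h_t\boxplus r)=\Phi_k(h_t\boxplus r),\qquad
\Phi_k(r):=\sum_{i\le k<j}\frac1{\lambda_i(r)-\lambda_j(r)}.
\end{equation}
We call $\Phi_k$ the force across the $k$-th gap.

Leake and Ryder \cite[Conjecture 2.3]{LR} conjectured a four-term version of each Horn inequality. For the Ky Fan inequalities, their conjecture states that
\begin{equation}\label{LR}
S_k(p\boxplus q\boxplus r)+S_k(r)\le S_k(p\boxplus r)+S_k(q\boxplus r)
\qquad(p,q,r\in\mathcal P_n).
\end{equation}
They proved this for $k=1$, and hence by reflection for $k=n-1$. Their result extends the basic root bound of \cite{MSS1}, which is the case $k=1$, $r=x^{n-1}(x-a)$ with $a>0$. For $r=x^n$ and all $k$, \eqref{LR} follows from the convexity theory of hyperbolic polynomials \cite{BGLS,LR}. That theory alone does not give \eqref{LR}, because the analogous inequality for three fixed matrices is false \cite{LR}. We know of no further cases with $2\le k\le n-2$ in the literature. The finite free Stam inequality of Garza-Vargas, Srivastava, and Stier \cite{GSS} implies that $\sum_iH_i^2$ decreases under convolution, but it gives no comparison for $\Phi_k=H_1+\dots+H_k$.

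We call $p\in\mathcal P_n$ \emph{classical} if it is a Jacobi, Laguerre, or Hermite orthogonal polynomial up to normalization and an affine change of the variable. Let $\mathcal C_n\subset\mathcal P_n$ be the closure of the set of all finite convolutions of classical polynomials and of polynomials with at most two distinct zeros. Our main result, Theorem \ref{main}, is that
\[\text{\eqref{LR} holds for all $n$ and $k$, all $p\in\mathcal C_n$, $q=h_t$, and all $r\in\mathcal P_n$.}\]
Together with a more elementary complement, this proves \eqref{LR} whenever one of $p,q,r$ is a Hermite polynomial and another one is classical (Corollary \ref{all-positions}). We do not prove \eqref{LR} for three arbitrary polynomials, and we do not treat the other Horn triples.

Our main external tool is the following theorem of Helton and Vinnikov \cite{HV}, in the form given in \cite{LPR}.

\begin{theorem}\label{Lax}
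Let $F(x,s,u)$ be a real homogeneous polynomial of degree $n$ with $F(1,0,0)=1$ which is real-rooted in $x$ for all $s,u\in\mathbb R$. Then there are real symmetric $n\times n$ matrices $A,C$ with $F(x,s,u)=\det(xI-sA-uC)$.
\end{theorem}

In Section 2 we combine this theorem with a differential equation for the Jacobi polynomials. In Section 3 we use the resulting identity to write the derivative of the force in terms of an integral of a product of two positive definite functions, which determines its sign. Section 4 contains the main theorem. The case where the common summand $r$ is classical is treated in Section 5.

\section{A quadratic identity for Jacobi summands}

For real $l,m>0$ with $l+m\ge n$ we put
\[U(y_1,y_2):=\sum_{j=0}^nc_j\,y_1^jy_2^{n-j},\qquad
c_j:=\binom{l+m}{n}^{-1}\binom lj\binom m{n-j},\]
and
\[p_s(x):=U(x-s,x)\qquad(s\in\mathbb R).\]
By Vandermonde's identity, $p_s$ is monic and the sum of its zeros is $snl/(l+m)$. These zeros are $s$ times the zeros of $p_1$. We call $(l,m)$ \emph{admissible} if all zeros of $p_1$ lie in $[0,1]$. We need two examples:
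\begin{enumerate}
\item If $l,m>n-1$, then $p_1$ is a multiple of the Jacobi polynomial $P_n^{(m-n,l-n)}(2x-1)$; see \cite[(4.3.2)]{S}.
\item If $l,m$ are positive integers with $l+m=n$, then $p_s=(x-s)^lx^m$.
\end{enumerate}

In this and the next section we fix an admissible pair $(l,m)$ and some $r\in\mathcal P_n$ with simple zeros. We put
\[f(z,s):=(p_s\boxplus r)(z).\]
By \eqref{simple}, the zeros $\lambda_1(s)>\dots>\lambda_n(s)$ of $f(\cdot,s)$ are simple, and hence real analytic in $s\in\mathbb R$. With $\partial_1:=-\partial_s$ and $\partial_2:=\partial_z+\partial_s$ we define
\[G_1:=\frac{\partial_1f}f,\qquad G_2:=\frac{\partial_2f}f,\qquad \Psi:=\partial_sG_2,\qquad
X:=l+sG_1,\qquad Y:=m-sG_2.\]
Then
\begin{equation}\label{partial-fractions}
G:=G_1+G_2=\sum_{i=1}^n\frac1{z-\lambda_i},\qquad
G_1=\sum_{i=1}^n\frac{v_i}{z-\lambda_i}\quad\text{with}\quad v_i:=\frac{d\lambda_i}{ds}.
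\end{equation}

\begin{lemma}\label{quadratic}
We have $XY=lm-s^2\Psi$.
\end{lemma}

\begin{proof}
The polynomial $U$ satisfies the Euler--Poisson--Darboux equation
\[(y_2-y_1)\,\partial_{y_1}\partial_{y_2}U=m\,\partial_{y_1}U-l\,\partial_{y_2}U.\]
Indeed, comparing the coefficients of $y_1^jy_2^{n-1-j}$ reduces it to
\[(j+1)(m-n+j+1)\,c_{j+1}=(n-j)(l-j)\,c_j,\]
which follows from the definition of $c_j$. For $y_1=z-s$ and $y_2=z$ the equation becomes $s\,\partial_1\partial_2p_s=m\,\partial_1p_s-l\,\partial_2p_s$. Its coefficients do not depend on $z$, and convolution with $r$ is a differential operator in $z$ with constant coefficients. Hence $f$ satisfies the same equation. As $\partial_1\partial_2f/f=G_1G_2-\Psi$, we obtain
\[s(G_1G_2-\Psi)=mG_1-lG_2.\]
Therefore $XY=lm+s(mG_1-lG_2)-s^2G_1G_2=lm-s^2\Psi$.
\end{proof}

We next write $\Psi$ as a sum of squares. For real $a>b$ let
\[d_{a,b}(z):=\frac1{z-a}-\frac1{z-b}.\]

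\begin{lemma}\label{squares}
For each $s$ there are $b_i\ge0$ and $b_{ij}\ge0$ with
\begin{equation}\label{SOS}
\Psi=\sum_{i=1}^n\frac{b_i}{(z-\lambda_i)^2}+\sum_{i<j}b_{ij}\,d_{\lambda_i,\lambda_j}(z)^2.
\end{equation}
Moreover, for all $s$ outside a discrete set we have $v_1,\dots,v_n>0$ and $\Psi(\cdot,s)\not\equiv0$.
\end{lemma}

\begin{proof}
Let $a_i\in[0,1]$ be the zeros of $p_1$, and let $\rho_i$ be the zeros of $r$. Theorem \ref{Lax} applies to
\[F(z,s,u):=\frac1{n!}\sum_\pi\prod_{i=1}^n(z-sa_i-u\rho_{\pi(i)})\]
and gives $f(z,s)=\det(zI-sA-C)$. Setting $u=0$ shows that $A$ has the eigenvalues $a_i$. Thus $A$ and $A-A^2$ are positive semidefinite.

The resolvent $R:=(zI-sA-C)^{-1}$ satisfies $\partial_sR=RAR$. Hence
\[G_1=\tr(AR),\qquad G_2=\tr((I-A)R),\qquad \Psi=\tr(AR^2)-\tr(ARAR).\]
Now fix $s$, and write $A=(A_{ij})$ in an orthonormal eigenbasis of $sA+C$. With $R_i:=(z-\lambda_i)^{-1}$ we get
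\[\Psi=\sum_iA_{ii}R_i^2-\sum_{i,j}A_{ij}^2R_iR_j
=\sum_i(A-A^2)_{ii}R_i^2+\sum_{i<j}A_{ij}^2(R_i-R_j)^2.\]
This is \eqref{SOS}. We also see from \eqref{partial-fractions} that $v_i=A_{ii}\in[0,1]$.

By \eqref{def-conv}, $f=r-\frac{sl}{l+m}r'+O(s^2)$, so that $v_i(0)=l/(l+m)>0$. The analytic functions $v_i\ge0$ are therefore all positive outside a discrete set. Since $\sum_iv_i=nl/(l+m)<n$, some $v_i$ then lies in $(0,1)$. The coefficient of $(z-\lambda_i)^{-2}$ in $\Psi$ is $v_i(1-v_i)$, and so $\Psi\not\equiv0$.
\end{proof}

\section{Monotonicity of the force across a gap}

For $x_0\in\mathbb R$ we consider the integral
\[I_{x_0}(g):=\frac1{2\pi}\int_{\mathbb R}g(x_0+iy)\,dy\]
of rational functions $g=O(|z|^{-2})$ without poles on the line $x_0+i\mathbb R$. It vanishes if $g$ is the derivative of a rational function which is bounded on this line. For real $a,b\ne x_0$, the residue theorem gives
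\begin{equation}\label{two-poles}
I_{x_0}\Bigl(\frac1{(z-a)(z-b)}\Bigr)=
\begin{cases}-1/|a-b|&\text{if $x_0$ lies between $a$ and $b$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}

Let $\mathcal K_{x_0}$ be the convex cone of all rational functions $g$ which admit a representation
\[g(x_0+iy)=\int_{\mathbb R}e^{iy\xi}\,\widehat g(\xi)\,d\xi\qquad(y\in\mathbb R)\]
with a nonnegative density $\widehat g\in L^1(\mathbb R)\cap L^\infty(\mathbb R)$.

\begin{lemma}\label{cone}
Let $x_0\in\mathbb R$.
\begin{enumerate}
\item If $g_1,g_2\in\mathcal K_{x_0}$, then $g_1g_2\in\mathcal K_{x_0}$, and
\[I_{x_0}(g_1g_2)=\int_{\mathbb R}\widehat g_1(\xi)\,\widehat g_2(-\xi)\,d\xi\ge0.\]
\item We have $1/(z-a)\in\mathcal K_{x_0}$ for $a<x_0$, and $1/(a-z)\in\mathcal K_{x_0}$ for $a>x_0$.
\item If $a>b$ lie on the same side of $x_0$, then $d_{a,b}\in\mathcal K_{x_0}$. Its density is strictly positive on $(0,\infty)$ if $b>x_0$, and on $(-\infty,0)$ if $a<x_0$.
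\item If $a>x_0>b$, then $-d_{a,b}\in\mathcal K_{x_0}$.
\end{enumerate}
In particular, $\Psi\in\mathcal K_{x_0}$ for each $x_0\notin\{\lambda_1,\dots,\lambda_n\}$.
\end{lemma}

\begin{proof}
Products correspond to convolutions of the densities, and the formula in (1) is Plancherel's identity. The densities in (2) are $e^{-|a-x_0||\xi|}$ restricted to $\xi<0$ and to $\xi>0$, respectively. In (3) the density is the difference of two such functions on the same half line, where the one with slower decay has the positive sign. In (4) we have a sum of two functions from (2). Finally, by (2)--(4), each term of \eqref{SOS} is a nonnegative multiple of the square of an element of $\mathcal K_{x_0}$.
\end{proof}

We can now determine the sign of the derivative of the force.

\begin{theorem}\label{force-monotone}
Let $(l,m)$ be admissible, and let $r\in\mathcal P_n$ have simple zeros. Then $s\mapsto\Phi_k(p_s\boxplus r)$ is strictly decreasing on $[0,\infty)$ for each $k$, and
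\begin{equation}\label{two-sided}
-\frac{lm}{s^2}\le\frac d{ds}\Phi_k(p_s\boxplus r)\le0\qquad(s>0).
\end{equation}
\end{theorem}

\begin{proof}
The function $\phi(s):=\Phi_k(p_s\boxplus r)$ is real analytic. It thus suffices to show $-lm/s^2\le d\phi/ds<0$ for those $s>0$ which are outside the discrete set of Lemma \ref{squares}. We fix such an $s$ and denote derivatives in $z$ by primes.

Let $x_0$ be any point of $(\lambda_{k+1},\lambda_k)$. By \eqref{partial-fractions} and \eqref{two-poles} we have $\phi=-\frac12I_{x_0}(G^2)$ in a neighborhood of $s$. We may differentiate under the integral, since $G=O(|z|^{-1})$ and $\partial_sG=-G_1'=O(|z|^{-2})$ locally uniformly in $s$. As $I_{x_0}(G_1G_1')=0$, we get
\[\frac{d\phi}{ds}=I_{x_0}(GG_1')=I_{x_0}(G_2G_1').\]
We insert $sG_2=m-Y$ and $sG_1'=X'$, and use $I_{x_0}(X')=0$. With $\kappa:=-X'/X$, Lemma \ref{quadratic} then yields
\begin{equation}\label{key}
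s^2\,\frac{d\phi}{ds}=-I_{x_0}(YX')=lm\,I_{x_0}(\kappa)-s^2\,I_{x_0}(\Psi\kappa),
\end{equation}
provided that $X(x_0)\ne0$.

The function $X=l+s\sum_iv_i/(z-\lambda_i)$ has positive residues and tends to $l>0$ at infinity. It therefore has a zero in each gap and a zero below $\lambda_n$. These are all of its zeros, and we label them such that
\[\lambda_1>\zeta_1>\lambda_2>\zeta_2>\dots>\lambda_n>\zeta_n.\]
It follows that
\begin{equation}\label{kappa}
\kappa=\sum_{i=1}^nd_{\lambda_i,\zeta_i}.
\end{equation}
The point $\zeta_k$ divides the $k$-th gap into two parts, and each part gives one of the two bounds.

First let $x_0\in(\lambda_{k+1},\zeta_k)$. Then no interval $[\zeta_i,\lambda_i]$ contains $x_0$. Hence $I_{x_0}(\kappa)=0$ by \eqref{two-poles}, and $\kappa\in\mathcal K_{x_0}$ by Lemma \ref{cone}(3). As there are such intervals on both sides of $x_0$, we have $\widehat\kappa(\xi)>0$ for all $\xi\ne0$. Since $\Psi\in\mathcal K_{x_0}$ is not zero, \eqref{key} gives
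\[\frac{d\phi}{ds}=-\int_{\mathbb R}\widehat\Psi(\xi)\,\widehat\kappa(-\xi)\,d\xi<0.\]

Now let $x_0\in(\zeta_k,\lambda_k)$. Then \eqref{two-poles} gives $I_{x_0}(\kappa)=-1$. We regroup \eqref{kappa} as
\[-\kappa=\frac1{\lambda_1-z}+\sum_{i=1}^{n-1}d_{\zeta_i,\lambda_{i+1}}+\frac1{z-\zeta_n}.\]
Each term belongs to $\mathcal K_{x_0}$ by Lemma \ref{cone}(2) and (3). Hence $I_{x_0}(\Psi\kappa)\le0$, and \eqref{key} gives $s^2\,d\phi/ds\ge-lm$.
\end{proof}

\begin{remark}
The constant $lm$ in \eqref{two-sided} is optimal for $p_s=(x-s)^lx^m$ and $k=l$. Indeed, $\Phi_l(p_s)=lm/s$, and $\Phi_l$ is an analytic function of the coefficients as long as the $l$-th gap is open. Thus the derivative tends to $-lm/s^2$ for $r\to x^n$.
\end{remark}

\begin{corollary}\label{force-class}
Let $p\in\mathcal C_n$, and let $r\in\mathcal P_n$ have simple zeros. Then $\Phi_k(p\boxplus r)\le\Phi_k(r)$ for all $k$.
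\end{corollary}

\begin{proof}
Consider the set of all $p\in\mathcal P_n$ for which the assertion holds for all such $r$ and all $k$. It is invariant under translations. By \eqref{simple} it is closed under $\boxplus$ and under limits. Since $p_0=x^n$, it contains all admissible $p_s$ with $s\ge0$ by Theorem \ref{force-monotone}.

The translates of these $p_s$ include all polynomials with at most two distinct zeros. They also include all affine images of Jacobi polynomials, because a reflection only interchanges $l$ and $m$. Finally, the Laguerre and Hermite polynomials are limits of such images; see \cite[(5.3.4) and (5.6.3)]{S}.
\end{proof}

\section{Submodularity for an arbitrary common summand}

We now integrate Corollary \ref{force-class} along the flow \eqref{ODE}. We denote the difference of the two sides of \eqref{LR} by
\[\Delta_k(p,q;r):=S_k(p\boxplus r)+S_k(q\boxplus r)-S_k(p\boxplus q\boxplus r)-S_k(r).\]
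It is continuous, symmetric in $p$ and $q$, and invariant under a translation of any one of the three polynomials.

\begin{theorem}\label{main}
Let $n\ge2$, $p\in\mathcal C_n$, $r\in\mathcal P_n$, and $t\ge0$. Then, for all $k$,
\[S_k(p\boxplus h_t\boxplus r)+S_k(r)\le S_k(p\boxplus r)+S_k(h_t\boxplus r).\]
Equivalently, the ordered vectors of zeros satisfy the majorization
\[\lambda(p\boxplus h_t\boxplus r)+\lambda(r)\prec\lambda(p\boxplus r)+\lambda(h_t\boxplus r).\]
Moreover, for each admissible pair $(l,m)$, the function $\Delta_k(p_s,h_t;r)$ is positive and strictly increasing in each of the variables $s,t>0$.
\end{theorem}

\begin{proof}
For $\tau>0$ the polynomial $r_\tau:=h_\tau\boxplus r$ has simple zeros, and $h_\tau\boxplus(p\boxplus r)=p\boxplus r_\tau$. We apply \eqref{force} to $r$ and to $p\boxplus r$. Both forces are integrable at $\tau=0$, because they are positive and $S_k$ is continuous. Hence
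\begin{equation}\label{deficit}
\Delta_k(p,h_t;r)=\int_0^t\bigl(\Phi_k(r_\tau)-\Phi_k(p\boxplus r_\tau)\bigr)\,d\tau.
\end{equation}
The integrand is nonnegative by Corollary \ref{force-class}, which proves the inequality. The majorization follows because the sum of all $n$ zeros is additive under $\boxplus$. For $p=p_s$, the integrand in \eqref{deficit} vanishes at $s=0$ and is strictly increasing in $s$ by Theorem \ref{force-monotone}. This gives the last statement.
\end{proof}

\begin{remark}
Convolution with $x^{n-1}(x-n\sigma)$ is the operator $1-\sigma\partial_x$. Thus $\mathcal C_n$ contains all polynomials $\prod_i(1-\sigma_i\partial_x)x^n$ with real $\sigma_i$, together with their limits. In general it is strictly larger than this Laguerre--P\'olya class. For instance,
\[(x^2-1)^2=\Bigl(1-\frac16\partial_x^2+\frac1{24}\partial_x^4\Bigr)x^4\in\mathcal C_4,\]
whereas Newton's identities would require $\sum_i\sigma_i^4=-1/9$. For $n=2d-1$, the class $\mathcal C_n$ also contains the convolution powers of $(x-1)^{d-1}(x+1)^d$, which describe unions of random perfect matchings \cite{MSS2}.
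\end{remark}

\begin{remark}
The monotonicity in both scales in Theorem \ref{main} is stronger than \eqref{LR}, and it can fail without a Hermite summand. Let $n=3$, $r=x(x-1)^2$, and $p=x^2(x-3\sigma)$ with $\sigma>0$. Put $u:=r-\sigma r'$ and $w:=u-\sigma u'$. Then
\[\Delta_2(p,p;r)=\lambda_3(w)-2\lambda_3(u).\]
For $\sigma=2/5$ we have $u=(x-\frac15)(x-1)(x-2)$. By interlacing, $\lambda_3(w)$ is the only zero of $w$ below $1$. As $w(2/5)=-2/125<0$, we get $\lambda_3(w)>2/5$ and thus $\Delta_2>0$. For $\sigma\to\infty$, however, $\lambda_3(u)$ and $\lambda_3(w)$ tend to the smallest zeros $1/3$ and $2/3$ of $r'$ and $r''$, so that $\Delta_2\to0$. The general conjecture therefore cannot be obtained from a sign of the mixed derivative in the two scales.
\end{remark}

\section{Submodularity for a classical common summand}

If $r$ is classical, a simpler argument is available, because the relevant convolutions then widen every gap of $r$. The first lemma is the convexity argument of \cite{BGLS}, which was applied to $\boxplus$ in \cite{LR}.

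\begin{lemma}\label{wider-gaps}
Let $q,r\in\mathcal P_n$. Suppose that each gap of $q\boxplus r$ is at least as large as the corresponding gap of $r$. Then \eqref{LR} holds for all $p\in\mathcal P_n$ and all $k$.
\end{lemma}

\begin{proof}
Let $a:=\lambda(p)$, $\rho:=\lambda(r)$, and $\delta:=\lambda(q\boxplus r)-\rho$. By assumption, $\delta_1\ge\dots\ge\delta_n$. Theorem \ref{Lax} gives symmetric matrices $A,C$ with
\[\frac1{n!}\sum_\pi\prod_{i=1}^n\bigl(x-s(a_i+\rho_{\pi(i)})-u\delta_{\pi(i)}\bigr)=\det(xI-sA-uC).\]
The spectra of $A$, $C$, and $A+C$ are $\lambda(p\boxplus r)$, $\delta$, and $\lambda(p\boxplus q\boxplus r)$. Ky Fan's inequality now yields
\[S_k(p\boxplus q\boxplus r)\le S_k(p\boxplus r)+\delta_1+\dots+\delta_k,\]
which is \eqref{LR}.
\end{proof}

The next lemma is the deterministic form of the known comparison principle for the gaps of Dyson's Brownian motion; see e.g.\ \cite{T}.

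\begin{lemma}\label{comparison}
Let $x(t)$ and $\tilde x(t)$ solve \eqref{ODE} with strictly decreasing initial vectors.
\begin{enumerate}
\item If each gap of $\tilde x(0)$ is at least as large as the corresponding gap of $x(0)$, then the same holds for all $t\ge0$.
\item If $H_1(x(0))\ge\dots\ge H_n(x(0))$, then all gaps of $x(t)$ are nondecreasing in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The gaps $y_i=x_i-x_{i+1}$ stay positive by \eqref{simple}, and they satisfy
\[\frac{dy_i}{dt}=V_i(y):=\frac2{y_i}-\sum_{j\ne i,i+1}\frac{y_i}{(x_i-x_j)(x_{i+1}-x_j)}.\]
Each denominator in the sum is a product of two sums of gaps. Hence $\partial V_i/\partial y_j\ge0$ for $j\ne i$ on the convex set $(0,\infty)^{n-1}$. Therefore both $\tilde y-y$ and $dy/dt$ solve linear systems with continuous coefficient matrices whose off-diagonal entries are nonnegative. Such systems preserve the nonnegative orthant, which proves both claims.
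\end{proof}

\begin{theorem}\label{classical-base}
Let $t>0$. Then \eqref{LR} holds for all $k$ in each of the following cases:
\begin{enumerate}
\item $r=h_t$, and $p,q\in\mathcal P_n$ are arbitrary;
\item $r$ is classical, $q=h_t$, and $p\in\mathcal P_n$ is arbitrary.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1) we may assume by continuity that $q$ has simple zeros. The gaps of $h_\tau$ are proportional to $\sqrt\tau$, so for small $\tau>0$ they are smaller than those of $q$. By Lemma \ref{comparison}(1), the gaps of $q\boxplus h_t$ are at least those of $h_{t+\tau}$, and hence at least those of $h_t$. Now Lemma \ref{wider-gaps} applies.

In (2), let $x=\lambda(r)$, so that $H_i(x)=r''(x_i)/(2r'(x_i))$. By the differential equations of the Jacobi, Laguerre, and Hermite polynomials in their standard forms \cite{S}, $2H_i(x)$ equals
\[\frac{\alpha+1}{1-x_i}-\frac{\beta+1}{1+x_i},\qquad 1-\frac{\alpha+1}{x_i},\qquad 2x_i,\]
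respectively, where $\alpha,\beta>-1$. These expressions increase with $x_i$ on the interval of orthogonality. Hence $H_1(x)\ge\dots\ge H_n(x)$, and this property is invariant under affine maps. Lemmas \ref{comparison}(2) and \ref{wider-gaps} complete the proof.
\end{proof}

As $\Delta_k$ is symmetric in $p$ and $q$ and invariant under translations, Theorems \ref{main} and \ref{classical-base} together cover all positions of a Hermite polynomial and a classical polynomial.

\begin{corollary}\label{all-positions}
Let $p,q,r\in\mathcal P_n$. Suppose that one of them is an affine image of a Hermite polynomial and that another one is classical. Then \eqref{LR} holds for all $k$.
\end{corollary}

\begin{thebibliography}{MSS2}

\bibitem[BGLS]{BGLS} H.~H. Bauschke, O. G\"uler, A.~S. Lewis, H.~S. Sendov, Hyperbolic polynomials and convex analysis. \emph{Canad. J. Math.} 53 (2001), 470--488.

\bibitem[GSS]{GSS} J. Garza-Vargas, N. Srivastava, Z. Stier, Finite free information inequalities. arXiv:2602.15822.

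\bibitem[GM]{GM} V. Gorin, A.~W. Marcus, Crystallization of random matrix orbits. \emph{Int. Math. Res. Not.} (2020), 883--913.

\bibitem[HV]{HV} J.~W. Helton, V. Vinnikov, Linear matrix inequality representation of sets. \emph{Comm. Pure Appl. Math.} 60 (2007), 654--674.

\bibitem[LR]{LR} J. Leake, N. Ryder, On the further structure of the finite free convolutions. arXiv:1811.06382.

\bibitem[LPR]{LPR} A.~S. Lewis, P.~A. Parrilo, M.~V. Ramana, The Lax conjecture is true. \emph{Proc. Amer. Math. Soc.} 133 (2005), 2495--2499.

\bibitem[MSS1]{MSS1} A.~W. Marcus, D.~A. Spielman, N. Srivastava, Finite free convolutions of polynomials. \emph{Probab. Theory Related Fields} 182 (2022), 807--848.

\bibitem[MSS2]{MSS2} A.~W. Marcus, D.~A. Spielman, N. Srivastava, Interlacing families IV: Bipartite Ramanujan graphs of all sizes. \emph{SIAM J. Comput.} 47 (2018), 2488--2509.

\bibitem[RS]{RS} Q.~I. Rahman, G. Schmeisser, \emph{Analytic Theory of Polynomials}. Oxford University Press, 2002.

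\bibitem[S]{S} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. Amer. Math. Soc., 1975.

\bibitem[T]{T} L.-C. Tsai, Infinite dimensional stochastic differential equations for Dyson's model. \emph{Probab. Theory Related Fields} 166 (2016), 801--850.

\bibitem[W]{W} J.~L. Walsh, On the location of the roots of certain types of polynomials. \emph{Trans. Amer. Math. Soc.} 24 (1922), 163--180.

\end{thebibliography}
\end{document}
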